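\documentclass[envcountsame]{llncs}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\rwc}{\mathit{rwc}}
\newcommand{\spl}{\mathit{spl}}
\newcommand{\nd}{\mathit{nd}}
\newcommand{\tow}{\mathit{tow}}
\newcommand{\tp}{\mathit{type}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\gleq}{\mathbin{\diamondsuit}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\begin{document}
\pagestyle{plain}
\title{Meta-Kernelization with Cuts of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ganian, Slivovsky, and Szeider showed that every graph problem expressible in Monadic Second Order (MSO) logic has a kernel with $O(k)$ vertices if the input can be partitioned into $k$ modules of bounded rank-width. Eiben, Ganian, and Szeider extended this from modules to splits, and left open how to find suitable partitions when the parts have any constant cut-rank. We give a constant-factor approximation algorithm for such partitions. It yields a single polynomial-time kernelization that outputs at most $f(d)\cdot k$ vertices whenever the input has a partition into $k$ sets of cut-rank and rank-width at most $d$. The bound holds for all $d$ at once, $f$ is elementary for each formula, and modular counting is allowed. Optimization problems have annotated kernels with the same guarantee.

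We also show that, unless $\Pt=\NP$, no single elementary function $f$ serves all formulas, and the annotations cannot be removed, not even for the parameter neighborhood diversity.
\end{abstract}

\section{Introduction}

A \emph{kernelization} shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. \emph{Meta-kernelization theorems} supply small kernels for all problems of a certain logical form. On sparse graphs they usually rest on protrusion decompositions~\cite{BFLPST,Gajarsky,KimEtAl}. On unrestricted graphs one needs a suitable structural parameter. Treewidth and rank-width do not give polynomial kernels under standard assumptions~\cite{BDFH}, so the task is to find a parameter that does and that is small on as many graphs as possible.

Ganian, Slivovsky, and Szeider~\cite{GSS} proposed the \emph{rank-width-$d$ cover number}, the least number of modules of rank-width at most $d$ that partition the vertex set. For fixed $d$ they obtained kernels with linearly many vertices for all MSO-definable problems. Eiben, Ganian, and Szeider~\cite{EGS} replaced modules by split-modules, which have cut-rank at most~$1$. To our knowledge, theirs is the most general parameter for which such a theorem has been proved on all graphs. Both parameters are fragile: they can equal the number of vertices on subdivisions of one fixed graph. The conclusion of~\cite{EGS} suggests allowing any constant cut-rank, provided that one finds a way to compute or approximate the resulting structures.

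We carry this out for partitions of the vertex set, and then drop the assumption that $d$ is constant. A vertex set is \emph{$d$-branched} if it can be split recursively into single vertices so that every set that occurs has cut-rank at most $d$ in the whole graph. Up to a factor of two in $d$, this says that the set has cut-rank at most $d$ and induces a graph of rank-width at most $d$. A \emph{$d$-cover} of $G$ is a partition of $V(G)$ into $d$-branched sets, and $\bc_d(G)$ is the least number of parts in a $d$-cover. We call a function \emph{elementary} if it is bounded by a tower of exponentials of fixed height.

\begin{theorem}\label{thm:cover}
There are an elementary function $g$ and an algorithm that, given an $n$-vertex graph $G$ and $d\in\Nat$, computes in time $g(d)\cdot n^{O(1)}$ a $d$-cover of $G$ with at most $g(d)\cdot\bc_d(G)$ parts.
\end{theorem}

In contrast to the modular case, we have to approximate: computing $\bc_2$ is NP-hard (Proposition~\ref{prop:hard}).

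Our kernels apply to CMSO, the extension of MSO on vertex sets by modular counting. Each sentence $\varphi$ defines a \emph{model checking problem}.
\begin{quote}
\textsc{MC}$_\varphi$\\
\emph{Instance}: A graph $G$.\\
\emph{Question}: Is $\varphi$ true in $G$?
\end{quote}

\begin{theorem}\label{thm:mc}
For every CMSO sentence $\varphi$ there are an elementary function $f$ and a polynomial-time algorithm that maps each instance $G$ of \textsc{MC}$_\varphi$ to an equivalent instance $G'$ with
\[ |V(G')|\le f(d)\cdot \bc_d(G)\qquad\text{for every } d\in\Nat .\]
The degree of the polynomial does not depend on $\varphi$.
\end{theorem}

For fixed $d$, this contains the model checking theorem of~\cite{GSS} and its extension to partitions into split-modules~\cite{EGS}. It also applies to every graph that has a small protrusion decomposition (Proposition~\ref{prop:compare}).

A formula $\varphi(X)$ and a relation $\gleq\in\{\le,\ge\}$ define an \emph{optimization problem}.
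\begin{quote}
\textsc{Opt}$^{\gleq}_\varphi$\\
\emph{Instance}: A graph $G$ and $r\in\Nat$.\\
\emph{Question}: Does some $S\subseteq V(G)$ with $|S|\gleq r$ satisfy $\varphi$ in $G$?
\end{quote}
As in~\cite{GSS}, we reduce it to an annotated version, defined in Section~\ref{sec:opt}.

\begin{theorem}\label{thm:opt}
For every CMSO optimization problem there are an elementary function $f$ and a polynomial-time algorithm that maps each instance $(G,r)$ to an equivalent annotated instance with at most $K$ vertices and $O(K^2)$ bits, where $K=\min_{d} f(d)\cdot\bc_d(G)$. The degree of the polynomial does not depend on the problem.
\end{theorem}

It is natural to ask whether $d$ can be made cheaper, and whether Theorem~\ref{thm:opt} holds with ordinary kernels. We answer both questions. For a function $h\colon\Nat\to\Nat$, consider the parameter $\bc^h(G)=\min_d h(d)\cdot\bc_d(G)$. We call $h$ \emph{super-elementary} if it eventually exceeds every elementary function.

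\begin{theorem}\label{thm:threshold}
Let $h\colon\Nat\to\Nat$.
\begin{enumerate}
\item If $h$ is super-elementary, then every CMSO model checking problem has a kernel with $O(\bc^h(G))$ vertices.
\item Otherwise, some MSO model checking problem has no polynomial kernel parameterized by $\bc^h$, unless a polynomial-time algorithm decides \textsc{$3$-Coloring} on all $N$-vertex graphs for infinitely many $N$. If $h$ is elementary, there is no such kernel unless $\Pt=\NP$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:annot}
Every MSO optimization problem has a polynomial kernel parameterized by neighborhood diversity if and only if $\Pt=\NP$.
\end{theorem}

Neighborhood diversity is an upper bound on $\bc_d$ and on the rank-width-$d$ cover number. So if $\Pt\ne\NP$, the annotations are necessary both in Theorem~\ref{thm:opt} and in the corresponding theorem of~\cite{GSS}.

Most of the work goes into Theorem~\ref{thm:cover}. We improve a cover by splitting badly connected parts and merging groups of parts. Bertram, Haun, Jensen, and Korhonen~\cite{BHJK} use a local search of this kind for protrusion decompositions. Their analysis relies on an excluded topological minor, whereas ours uses linear algebra over the two-element field and needs no sparsity. Given the cover, we follow~\cite{GSS} and replace each part by a small graph of the same logical type.

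\section{Preliminaries}

We write $\Nat=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$, and take logarithms to base~$2$. Let $\tow_0(x)=x$ and $\tow_{j+1}(x)=2^{\tow_j(x)}$. Thus a function is elementary if it is bounded by some $\tow_j$.

\paragraph{Graphs.}
Graphs are finite and simple. Unless stated otherwise, $G=(V,E)$ has $n$ vertices. A \emph{module} is a set of vertices that all have the same neighbors outside the set. Two vertices are \emph{twins} if they form a module. The \emph{neighborhood diversity} $\nd(G)$ is the least number of classes in a partition of $V$ into sets of pairwise twins.

\paragraph{Rank-width.}
Let $A$ be the adjacency matrix of $G$ over $\F=\mathrm{GF}(2)$. The \emph{cut-rank} $\rho(X)$ of $X\subseteq V$ is the rank of the submatrix $A[X,V\setminus X]$.

\begin{fact}[\cite{OS06,IFF}]\label{fact:sub}
For all $X,Y\subseteq V$ we have $\rho(X)=\rho(V\setminus X)$ and $\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y)$. Given $X\subseteq Y$, a set of least cut-rank among the sets between $X$ and $Y$ can be found in polynomial time.
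\end{fact}

Let $\mathcal F$ be a family of disjoint nonempty vertex sets. Consider a rooted binary tree whose leaves are the members of $\mathcal F$, and identify each node with the union of the leaves below it. The tree is a \emph{$d$-decomposition} of $\mathcal F$ if every node, including the root, has cut-rank at most $d$. Following~\cite{OS07}, a set $X$ is \emph{$d$-branched} if the family of its singletons has a $d$-decomposition. The empty set also counts as $d$-branched. In algorithms, a $d$-branched set is always stored with such a tree.

The \emph{rank-width} of $G$ is the least $d\ge0$ for which $V$ is $d$-branched. Forests have rank-width at most~$1$, and adding a vertex raises the rank-width by at most~$1$.

\paragraph{Monadic Second-Order Logic on Graphs.}
MSO formulas are built from adjacency, equality, and membership, and quantify over vertices and sets of vertices. CMSO adds the atomic formulas $|X|\equiv i \pmod M$. We fix one modulus $M$, a common multiple of those in the formula at hand. A \emph{$p$-labeled graph} has a label from $[p]$ on each vertex, and atomic formulas may test labels.

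For a tuple $\bar a$ of vertices and vertex sets of a labeled graph $H$, let $\tp_0(H,\bar a)$ be the set of atomic formulas that $\bar a$ satisfies, and let
\[ \tp_{q+1}(H,\bar a)=\bigl(\tp_0(H,\bar a),\ \{\tp_q(H,\bar a v): v\in V(H)\},\ \{\tp_q(H,\bar a S): S\subseteq V(H)\}\bigr). \]
The type $\tp_q(H,\bar a)$ determines which formulas of quantifier rank at most $q$ hold. Suppose that $q$, $M$, and the length of $\bar a$ are fixed. Then the number of types of $p$-labeled graphs is elementary in $p$, and a type can be computed in time elementary in $p+|V(H)|$.

A \emph{gluing scheme} combines disjoint $p$-labeled graphs $H_1,\dots,H_k$. For each pair $i<j$ and each pair of labels $a,b$, it says whether all or none of the edges are added between the $a$-vertices of $H_i$ and the $b$-vertices of $H_j$. It then relabels each $H_i$ by a map $[p]\to[p]$. We use the following form of the Feferman--Vaught theorem.

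\begin{fact}[see \cite{CE,Makowsky}]\label{fact:fv}
Fix a gluing scheme, and let it produce $H$ from $H_1,\dots,H_k$. Then $\tp_q(H)$ is determined by the types $\tp_q(H_i)$. For $S_i\subseteq V(H_i)$, $\tp_q(H,\bigcup_i S_i)$ is determined by the types $\tp_q(H_i,S_i)$.
\end{fact}

\paragraph{Kernels.}
A \emph{polynomial kernel} for a graph parameter $\kappa$ is a polynomial-time algorithm that maps an instance with graph $G$ to an equivalent instance of the same problem, of size polynomial in $\kappa(G)$. The algorithm is not told $\kappa(G)$.

\paragraph{Sunflowers.}
A \emph{sunflower} is a family of sets whose pairwise intersections all equal the same set, the \emph{core}.

\begin{fact}[\cite{ER}]\label{fact:sunflower}
Among any $(t+1)!\,p^{t+1}$ sets of size at most $t$, repetitions allowed, some $p$ form a sunflower.
\end{fact}
This follows from the usual statement after padding each set with private elements to size $t+1$.

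\section{Branched Covers}

We first relate $\bc_d$ to earlier parameters. Let $\rwc_d$ be the rank-width-$d$ cover number. Let $\spl_d(G)$ be the least number of parts in a partition of $V$ into sets that have cut-rank at most~$1$ and induce graphs of rank-width at most $d$. Modules and split-modules have cut-rank at most~$1$. Hence $\spl_d$ is at most $\rwc_d$, and at most the parameter of~\cite{EGS} (the well-structure number for the empty graph).

\begin{proposition}\label{prop:compare}
Let $d\in\Nat$.
\begin{enumerate}
\item If $\rho(X)\le c$ and $G[X]$ has rank-width at most $d$, then $X$ is $(c+d)$-branched. If $X$ is $d$-branched, then $\rho(X)\le d$ and $G[X]$ has rank-width at most $d$.
\item $\bc_{d+1}\le\spl_d\le\rwc_d\le\nd$ and $\bc_d\le \nd$.
\item There is an infinite class of graphs on which $\bc_2$ is bounded and $\spl_d(G)=|V(G)|$.
\item Let $Y_0,\dots,Y_\ell$ partition $V$ so that each $Y_i$ with $i\ge1$ has at most $d$ neighbors outside $Y_i$ and induces a graph of treewidth at most $d$. Then $\bc_{2d+1}(G)\le|Y_0|+\ell$.
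\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $Y\subseteq X$, the cut-rank of $Y$ in $G$ exceeds its cut-rank in $G[X]$ by at least $0$ and at most $\rho(X)$.

(2) Use (1), and note that every set of pairwise twins is a $1$-branched module.

(3) Fix $p$, and subdivide every edge of $K_p$ at least once. The inner vertices of a subdivided edge form a $2$-branched set, so $\bc_2\le p+\binom p2$. The resulting graph $G$ is $2$-connected and has no $4$-cycle, so every cut of rank at most~$1$ has a side with at most one vertex. Each graph $G-v$ has treewidth at least $p-2$. On graphs without $4$-cycles, treewidth is bounded by a function of rank-width~\cite{GW,OS06}. So if $p$ is large in terms of $d$, only singletons can serve as parts for $\spl_d$.

(4) Rank-width is at most treewidth plus one~\cite{Oum08}. Apply (1) to each $Y_i$ with $i\ge1$, and split $Y_0$ into singletons.\qed
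\end{proof}

\begin{proposition}\label{prop:hard}
Computing $\bc_2$ is NP-hard.
\end{proposition}

\begin{proof}
It is NP-hard to decide whether the edges of a graph $H$ can be partitioned into triangles~\cite{Holyer}. We may assume that $H$ is connected, by identifying one vertex from each component. Let $H'$ be the Cartesian product of $H$ and four triangles. Every triangle of a Cartesian product lies in a copy of one factor, so $H'$ has a partition into triangles if and only if $H$ has one. The product of four triangles is connected, vertex-transitive, and $8$-regular, hence $8$-edge-connected~\cite{Mader}. Therefore $H'$ is $8$-edge-connected too.

Let $G$ be a fundamental graph of the cycle matroid of $H'$, and let $r$ be the rank function of that matroid. Then $V=E(H')$ and $\rho(X)=r(X)+r(V\setminus X)-r(V)$~\cite{Oum05}. In particular, $\rho(X)=r(X)$ if $|X|\le6$. A binary tree with at least four leaves has a node with four to six leaves below it, and any four edges of $H'$ have rank at least~$3$. So $2$-branched sets have at most three elements, and the $2$-branched triples are exactly the triangles of $H'$. Thus $\bc_2(G)=|V|/3$ if and only if $H$ has a partition into triangles.\qed
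\end{proof}

\subsection{Finding the Cover}

Fix $G$ and $d\in\Nat$, and set
\[ m=2^{d^2+d},\qquad t=(m+1)^d,\qquad s=(t+1)^{(3t+4)^t}. \]
We begin with two standard consequences of submodularity.

\begin{lemma}\label{lem:restrict}
Let $X,Z\subseteq V$ be such that $\rho(B\cup Z)\ge\rho(Z)$ for all $B\subseteq X$. Then $\rho(B\cap Z)\le\rho(B)$ for all $B\subseteq X$. In particular, if $X$ is $d$-branched, then so is $X\cap Z$. If $X$ is the union of a family that has a $d$-decomposition, and $Z$ is the union of a nonempty subfamily, then the subfamily has a $d$-decomposition.
\end{lemma}

\begin{proof}
We have $\rho(B\cap Z)\le\rho(B)+\rho(Z)-\rho(B\cup Z)\le\rho(B)$. For the other statements, restrict the tree to the leaves contained in $Z$.\qed
\end{proof}

\begin{lemma}\label{lem:union}
Given $d$-branched sets $X$ and $Y$, one can find in polynomial time disjoint $d$-branched sets $X'\subseteq X$ and $Y'\subseteq Y$ with $X'\cup Y'=X\cup Y$, $\rho(X')\le\rho(X)$, and $\rho(Y')\le\rho(Y)$. Consequently, $X\cup Y$ is $d$-branched if $\rho(X\cup Y)\le d$.
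\end{lemma}

\begin{proof}
Choose $Z$ of least cut-rank subject to $X\setminus Y\subseteq Z\subseteq V\setminus(Y\setminus X)$. Lemma~\ref{lem:restrict} applies to $X$ and $Z$, and by symmetry to $Y$ and $V\setminus Z$. Take $X'=X\cap Z$ and $Y'=Y\setminus Z$. For the last statement, join their trees under a new root.\qed
\end{proof}

\begin{definition}
Let $P\subseteq V$ be nonempty. A set $B\subseteq P$ is \emph{light} (in $P$) if it is empty or is contained in a subset of $P$ of cut-rank less than $\rho(P)$. Otherwise $B$ is \emph{heavy}. We call $P$ \emph{solid} if it is not a union of $m$ light sets.
\end{definition}

Subsets of light sets are light, and $m\ge4$. With $3$ in place of $m$, one gets the titanic sets of Robertson and Seymour~\cite{RS}. The next proof adapts the test of Korhonen and Oum~\cite{KO} for titanic sets.

\begin{lemma}[Splitting]\label{lem:split}
Given a nonempty $d$-branched set $P$, one can in time $m^{O(md)}n^{O(1)}$ either confirm that $P$ is solid, or partition $P$ into at most $m$ sets that are $d$-branched and have cut-rank less than $\rho(P)$.
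\end{lemma}

\begin{proof}
If $\rho(P)=0$, then $P$ is solid, so let $\rho(P)\ge1$. For $B\subseteq P$, let $\kappa(B)$ be the least cut-rank of a set between $B$ and $P$. Then $B$ is light if and only if $\kappa(B)<\rho(P)$. By submodularity, the union $\overline B$ of all sets attaining $\kappa(B)$ attains it too. A vertex $v\in P$ lies outside $\overline B$ if and only if $\kappa(B\cup\{v\})>\kappa(B)$, so $\overline B$ can be computed by Fact~\ref{fact:sub}.

Start with $B_1=\dots=B_m=\emptyset$. Abandon the current branch if some $B_i$ is heavy, and stop if the sets $\overline{B_i}$ cover $P$. Otherwise pick an uncovered vertex and branch on the set $B_i$ to which it is added. Each step raises $\sum_i\kappa(B_i)$, so the depth is at most $md$.

If $P$ is a union of light sets $L_1,\dots,L_m$, then some branch maintains $B_i\subseteq L_i$ and is never abandoned. So if all branches are abandoned, $P$ is solid. If we stop, the sets $\overline{B_i}$ have cut-rank less than $\rho(P)$, and they are $d$-branched by Lemma~\ref{lem:restrict}. Applying Lemma~\ref{lem:union} once to each pair makes them disjoint, because sets only shrink.\qed
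\end{proof}

The next lemma compares a cover by solid sets with an optimal cover. Its first step is the reason for our choice of $m$. Its second step is a version, for many sets at once, of the usual uncrossing of a titanic set with a branch-decomposition~\cite{RS,GGRW,KO}.

\begin{lemma}\label{lem:count}
Let $\PP$ be a $d$-cover whose parts are solid, and let $k=\bc_d(G)$. Then all but at most $2dk$ parts of $\PP$ can be divided into at most $k$ subfamilies that each have a $d$-decomposition.
\end{lemma}

\begin{proof}
Let $\{Q_1,\dots,Q_k\}$ be a $d$-cover.

\smallskip\noindent\emph{Step 1: For all but at most $2dk$ parts $P\in\PP$, some set $P\cap Q_j$ is heavy in $P$.}
For each $j$, choose $R_j\subseteq Q_j$ and $C_j\subseteq V\setminus Q_j$ such that $A[R_j,C_j]$ is invertible of order $\rho(Q_j)$. Then
\begin{equation}\label{eq:skeleton}
A[x,y]=A[x,C_j]\;A[R_j,C_j]^{-1}\,A[R_j,y]\qquad(x\in Q_j,\ y\notin Q_j).
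\end{equation}
At most $2dk$ parts meet $\bigcup_j(R_j\cup C_j)$. Let $P$ be any other part, let $r=\rho(P)$, and suppose that every $P\cap Q_j$ is light. Then $r\ge1$.

Choose $r$ columns that form a column basis of $A[P,V\setminus P]$, and let $\lambda(x)\in\F^r$ be the restriction of row $x\in P$ to them. For each $z\notin P$, the entry $A[x,z]$ is a linear function of $\lambda(x)$. Since $A$ is symmetric and $P$ avoids $R_j\cup C_j$, equation~\eqref{eq:skeleton} gives a bilinear form $\beta_j$ on $\F^r$ with
\[ A[x,y]=\beta_j(\lambda(x),\lambda(y))\qquad(x\in P\cap Q_j,\ y\in P\setminus Q_j). \]
If $\lambda(P\cap Q_j)$ spanned $\F^r$, then every set between $P\cap Q_j$ and $P$ would have cut-rank at least $r$, and $P\cap Q_j$ would be heavy. So $\lambda(P\cap Q_j)$ lies in a hyperplane $H_j$.

Group the indices $j$ by the pair $(\beta_j,H_j)$. There are at most $2^{r^2}2^r\le m$ groups. Let $B$ be the union of the sets $P\cap Q_j$ over the group of a pair $(\beta,H)$. For each $y\notin B$, the entry $A[x,y]$ with $x\in B$ is a linear function of $\lambda(x)\in H$. For $y\notin P$ we noted this above, and for $y\in P\setminus B$ the entry equals $\beta(\lambda(x),\lambda(y))$. Hence $\rho(B)\le\dim H<r$. So $P$ is a union of $m$ light sets, a contradiction.

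\smallskip\noindent\emph{Step 2: The subfamilies.}
If $P\cap Y$ is heavy in $P$, then $\rho(P\cap Y)\ge\rho(P)$, and submodularity gives $\rho(Y\cup P)\le\rho(Y)$. Symmetrically, if $P\setminus Y$ is heavy, then $\rho(Y\setminus P)\le\rho(Y)$. Treating the parts one at a time, we obtain the following for all $Y\subseteq V$ and $\mathcal S\subseteq\PP$.
\begin{itemize}
\item[$(*)$] If $P\cap Y$ is heavy for all $P\in\mathcal S$, and $P\setminus Y$ is heavy for all $P\in\PP\setminus\mathcal S$, then $\rho(\bigcup\mathcal S)\le\rho(Y)$.
\end{itemize}
Fix a $d$-decomposition of the singletons of each $Q_j$. For each part $P$ that has a heavy set $P\cap Q_j$, choose one such $j$ and define a walk. It starts at the root $Q_j$, and moves to a child $Y$ with $P\cap Y$ heavy as long as there is one. Let $\PP(Y)$ be the family of parts whose walk visits the node $Y$. The following statements hold.
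\begin{enumerate}
\item[(a)] If $P\in\PP(Y)$, then $P\cap Y$ is heavy. This holds by construction.
\item[(b)] If $P\notin\PP(Y)$, then $P\setminus Y$ is heavy. Indeed, suppose that $P$ has no walk, or that $Y$ lies strictly below the end of its walk. Then $P\cap Y$ is light, and we use that $P$ is solid. In the remaining case $Y$ is disjoint from the end $Y'$ of the walk, so $P\setminus Y$ contains the heavy set $P\cap Y'$.
\item[(c)] If the walk of $P$ ends at an inner node $Y$, then $P\setminus Y$ is heavy. Indeed, $P\cap Y$ is then a union of two light sets.
\end{enumerate}
Let $Y$ be an inner node with children $Y_1,Y_2$. By (a)--(c) and $(*)$, every family $\mathcal S$ with $\PP(Y_1)\cup\PP(Y_2)\subseteq\mathcal S\subseteq\PP(Y)$ satisfies $\rho(\bigcup\mathcal S)\le d$. So we can build a $d$-decomposition of $\PP(Y)$ by joining those of the disjoint families $\PP(Y_1)$ and $\PP(Y_2)$, and then adding the remaining parts one by one. Empty families are skipped. For a leaf $Y$ we have $|\PP(Y)|\le1$, as heavy sets are nonempty. By induction, every nonempty $\PP(Q_j)$ has a $d$-decomposition. By Step~1, these families omit at most $2dk$ parts.\qed
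\end{proof}

It remains to find parts that can be merged. For constant $d$ one could try all families of at most $2s$ parts. The next lemma makes the exponent of the running time independent of $d$. It plays the role that fast protrusion finding~\cite{FLMRS} plays for sparse graphs.

\begin{lemma}[Merging]\label{lem:merge}
There is an algorithm that, given a $d$-cover $\PP$, either returns a $d$-branched union of more than $t$ parts or fails. It does not fail if some subfamily of $\PP$ with at least $s$ members has a $d$-decomposition. Its running time is $n^{O(1)}$ times an elementary function of $d$.
\end{lemma}

\begin{proof}
A \emph{block} is a union of parts, and its \emph{order} is the number of these parts. Let $a_y\in\F^V$ be the row of $A$ indexed by $y$, and let $\spn Y$ be the span of $\{a_y:y\in Y\}$.

\smallskip\noindent\emph{The algorithm.}
Start from any block $Y$ of order at most three. Repeatedly choose a vector in $\spn Y$ whose support is not contained in $Y$, and add to $Y$ all parts that meet this support. Abandon $Y$ when its order exceeds $2s$. A step depends only on the restriction of the vector to $V\setminus Y$, so there are at most $2^{\rho(Y)}\le2^{2sd}$ choices. Each step raises the order. Hence we can list all blocks that occur in this process, and there are $2^{O(s^2d)}n^3$ of them. A listed block is a \emph{candidate} if the family of its parts has a $d$-decomposition, which we test by brute force. Candidates are $d$-branched.

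For each candidate $Y_0$, choose vertices that index a row basis of $A[Y_0,V\setminus Y_0]$. Let $L\subseteq\spn{Y_0}$ be the span of their rows in $A$, so that $\dim L\le d$. Call a set $Y$ \emph{$L$-closed} if, for each $y\in Y$, the row $a_y$ agrees outside $Y$ with some vector of $L$. Such sets have cut-rank at most $d$, and unions of them are again $L$-closed. By Lemma~\ref{lem:union}, the union of all $L$-closed candidates is therefore $d$-branched. If it has order greater than $t$, return it. Fail if this happens for no $Y_0$.

\smallskip\noindent\emph{Saturated blocks.}
Suppose that a subfamily with at least $s$ members has a $d$-decomposition. A lowest node with at least $s$ leaves below it is a block $X$ of order between $s$ and $2s$ whose parts have a $d$-decomposition. Let $\pi$ denote the restriction of vectors to $V\setminus X$. Then $\dim\pi\spn X\le d$.

Call a block $Y\subseteq X$ \emph{saturated} if every $a\in\spn Y$ with $\pi(a)=0$ has its support in $Y$. The block $X$ is saturated, and so is any intersection of saturated blocks. Thus each block $S\subseteq X$ lies in a smallest saturated block $\cl(S)$. We note two properties.
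\begin{enumerate}
\item[(i)] If $S\subseteq X$ has order one, two, or three, then $\cl(S)$ is a candidate.

To see that it is listed, start from $S$. While the current block $Y\subseteq\cl(S)$ is not saturated, choose a vector that witnesses this. The support of this vector lies in $\cl(S)$, so the process reaches $\cl(S)$. Next, a saturated block $Y$ has $\rho(Y)=\dim\pi\spn Y$, and this number is at most $\rho(B)$ whenever $Y\subseteq B\subseteq X$. By Lemma~\ref{lem:restrict}, the parts of $Y$ have a $d$-decomposition.
\item[(ii)] Let $Y_0\subseteq Y$ be saturated with $\pi\spn{Y_0}=\pi\spn Y$. If $Y_0$ is a candidate with space $L$, then $Y$ is $L$-closed.

Indeed, $\pi(L)=\pi\spn{Y}$. So for $y\in Y$ there is $a\in L$ with $\pi(a_y-a)=0$, and $a_y-a\in\spn Y$ has its support in $Y$.
\end{enumerate}
If $\cl(P\cup P')$ has order greater than $t$ for two parts $P,P'\subseteq X$, then the algorithm succeeds, by (i) and (ii) with $Y=Y_0=\cl(P\cup P')$. So assume that all these blocks have order at most $t$. We claim the following.
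\begin{itemize}
\item[$(\dagger)$] There are distinct parts $P_0,\dots,P_t$ and blocks $K_i$ with $P_i\subseteq K_i\subseteq \cl(P_i\cup P_j)$ for all $j\ne i$, such that the spaces $\pi\spn{K_i}$ are all equal and every union of blocks $K_i$ is saturated.
\end{itemize}
Given $(\dagger)$, let $Y_0=\cl(P_0\cup P_1)$ and $Y_i=\cl(P_0\cup P_1\cup P_i)$. Then $K_0\subseteq Y_0\subseteq Y_i\subseteq K_0\cup K_1\cup K_i$, so $\pi\spn{Y_i}=\pi\spn{Y_0}$. By (i) and (ii), each $Y_i$ is an $L$-closed candidate for the space $L$ of $Y_0$. Their union contains $P_0,\dots,P_t$, so the algorithm succeeds.

\smallskip\noindent\emph{Proof of $(\dagger)$.}
For a family $\JJ$ of at least two parts of $X$ and for $P\in\JJ$, let
\[ K_P(\JJ)=\bigcap_{P'\in\JJ\setminus\{P\}}\cl(P\cup P'). \]
This is a saturated block that contains $P$ and has order at most $t$. It can only grow when $\JJ$ shrinks.

Let $N\ge t+1$ and $|\JJ|\ge N^{3t+4}$. We show that either $(\dagger)$ holds, or there is $\JJ'\subseteq\JJ$ with $|\JJ'|\ge N$ and $K_P(\JJ')\supsetneq K_P(\JJ)$ for all $P\in\JJ'$. This suffices. Starting from the at least $s$ parts of $X$, we can apply the statement $t$ times, and the second alternative cannot occur in all $t$ rounds, because orders lie between $1$ and $t$.

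Write $K_P=K_P(\JJ)$. The space $\pi\spn X$ has at most $2^{d^2}\le N$ subspaces. So there is $\JJ_1\subseteq\JJ$ with $|\JJ_1|\ge N^{3t+3}\ge(t+1)!\,(2N)^{t+1}$ on which $\pi\spn{K_P}$ is one fixed space. Let $\mu_1,\dots,\mu_e$ be a basis of this space. For $P\in\JJ_1$ choose $b_{P,i}\in\spn{K_P}$ with $\pi(b_{P,i})=\mu_i$, and regard $b_P=(b_{P,1},\dots,b_{P,e})$ as a map $V\to\F^e$. As $\cl(P\cup P')$ is saturated, $b_P$ and $b_{P'}$ agree outside $\cl(P\cup P')$.

Fix $P^*\in\JJ_1$. The sets
\[ D_P=\{(Q,b_P|_Q) : Q\in\PP,\ b_P|_Q\ne b_{P^*}|_Q\}\qquad(P\in\JJ_1) \]
have at most $t$ elements each. By Fact~\ref{fact:sunflower}, there is $\JJ_2\subseteq\JJ_1$ with $|\JJ_2|=2N$ on which they form a sunflower, say with core $D$. Let $E_P$ be the union of the parts $Q$ that occur in $D_P\setminus D$. For distinct $P,P'\in\JJ_2$, the maps $b_P$ and $b_{P'}$ differ on a part $Q$ exactly if $Q$ occurs in the symmetric difference of $D_P$ and $D_{P'}$, that is, exactly if $Q\subseteq E_P\cup E_{P'}$. It follows that $E_P\subseteq\cl(P\cup P')$ for every other $P'\in\JJ_2$. Hence $E_P\subseteq K_P(\JJ_2)$.

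If $E_P\not\subseteq K_P$ for at least $N$ parts $P\in\JJ_2$, then these parts form the required family $\JJ'$. Otherwise, at least $t+1$ parts $P\in\JJ_2$ satisfy $E_P\subseteq K_P$. Let $Y$ be a union of some of their blocks $K_P$. To establish $(\dagger)$, it remains to show that $Y$ is saturated.

Let $a\in\spn Y$ with $\pi(a)=0$. Write $a=\sum_P u_P$ with $u_P\in\spn{K_P}$, where $P$ ranges over the parts used for $Y$. Write $\pi(u_P)=\sum_i c_{P,i}\mu_i$, so that $\sum_P c_{P,i}=0$ for each $i$. Since $K_P$ is saturated, $u_P$ agrees with $\sum_i c_{P,i}b_{P,i}$ outside $Y$. Since $Y$ contains the sets $E_P$, each vector $b_{P,i}$ agrees outside $Y$ with a vector $b_i$ that does not depend on $P$. So outside $Y$, the vector $a$ agrees with $\sum_i(\sum_Pc_{P,i})\,b_i=0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
Let $\PP$ initially consist of the singletons. If some part is not solid, split it by Lemma~\ref{lem:split}. If all parts are solid, run the algorithm of Lemma~\ref{lem:merge} and merge the parts it returns. Repeat until that algorithm fails.

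The potential $\sum_{P\in\PP}(m+1)^{\rho(P)}$ is at most $(m+1)n$ at the start. Splitting a part of cut-rank $r$ replaces a term $(m+1)^r$ by terms of total value at most $m(m+1)^{r-1}$. Merging replaces more than $t$ terms, each at least~$1$, by one term that is at most $t$. So there are at most $(m+1)n$ steps.

At the end all parts are solid, and no subfamily with at least $s$ members has a $d$-decomposition. Lemma~\ref{lem:count} now gives $|\PP|\le(2d+s)\,\bc_d(G)$.\qed
\end{proof}

\section{Kernels for MSO Model Checking}

Let $q$ be the quantifier rank of the formula under consideration. For $Y\subseteq V$ with $\rho(Y)\le d$, let $G\spn Y$ be the graph $G[Y]$ with labels from $[2^d]$, chosen so that two vertices get the same label if and only if they have the same neighbors outside $Y$. Suppose that $Y$ is partitioned into sets $Y_i$ of cut-rank at most $d$. The adjacency of two vertices in different sets $Y_i$ depends only on their labels in the graphs $G\spn{Y_i}$. So $G\spn Y$ arises from the graphs $G\spn{Y_i}$ by a gluing scheme, which can be read off from $G$.

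\begin{lemma}\label{lem:rep}
For fixed $q$ and $M$ there is an elementary function $f_0$ with the following property. Given $G$ and a nonempty $d$-branched set $U$, one can compute in time $f_0(d)\cdot n^{O(1)}$ a labeled graph $H_U$ with at most $f_0(d)$ vertices and $\tp_{q+1}(H_U)=\tp_{q+1}(G\spn U)$.
\end{lemma}

\begin{proof}
We compute such a graph $H_Y$ for every node $Y$ of the decomposition of $U$, from the leaves up, and keep a dictionary with at most one graph of each type. At a leaf, let $H=G\spn Y$. At a node $Y$ with children $Y_1,Y_2$, let $H$ be obtained from $H_{Y_1}$ and $H_{Y_2}$ by the gluing scheme that produces $G\spn Y$. By Fact~\ref{fact:fv}, $H$ has the type of $G\spn Y$. Compute this type, insert $H$ if the type is new, and let $H_Y$ be the dictionary entry for it.

A new entry is a single vertex or has at most twice as many vertices as the largest earlier entry. So if $\tau$ is the number of types, all entries have at most $2^\tau$ vertices. Since $\tau$ is elementary in $d$, the bounds follow.\qed
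\end{proof}

\begin{proposition}\label{prop:mc}
Given $G$ and a $d$-cover $\PP$, one can compute in time $f_0(d)\cdot n^{O(1)}$ a graph $G'$ with at most $f_0(d)\cdot|\PP|$ vertices that satisfies the same sentences of quantifier rank at most $q$ as $G$.
\end{proposition}

\begin{proof}
Take the gluing scheme that produces $G\spn V$ from the graphs $G\spn U$, $U\in\PP$. Apply it to the graphs $H_U$ and forget the labels. The claim follows from Fact~\ref{fact:fv}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mc}]
Choose $j\ge1$ such that $f=\tow_j$ satisfies $f(d)\ge g(d)f_0(d)$ for all $d$. For each $d$ with $f(d)\le n$, apply Theorem~\ref{thm:cover} and Proposition~\ref{prop:mc}. This takes time $n^{O(1)}$ with an absolute exponent, and gives an equivalent graph with at most $f(d)\,\bc_d(G)$ vertices. Return a smallest graph among these and $G$. For every $d$ with $f(d)>n$, the graph $G$ already meets the bound.\qed
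\end{proof}

\begin{corollary}
For fixed $c$ and $d$, the problems \textsc{$c$-Coloring}, \textsc{$c$-Domatic Number}, \textsc{$c$-Clique Cover}, and \textsc{$c$-Partition into Trees} have kernels with $O(k)$ vertices and $O(k^2)$ bits, where $k=\bc_d(G)$.
\end{corollary}

The exponent $2$ is optimal. Unless $\NP\subseteq\mathrm{coNP/poly}$, \textsc{$3$-Coloring} cannot be compressed to $O(n^{2-\varepsilon})$ bits for any $\varepsilon>0$~\cite{JP}, and $k\le n$.

\section{Kernels for MSO Optimization}\label{sec:opt}

We use the annotations of~\cite{GSS}. An \emph{annotation} of a graph is a set $\WW$ of triples $(X,Y,w)$, where $X,Y$ are vertex sets and $w$ is a nonnegative integer written in binary. The \emph{weight} $\WW(Z)$ of a vertex set $Z$ is the sum of $w$ over the triples with $X\subseteq Z$ and $Y\cap Z=\emptyset$.
\begin{quote}
a\textsc{Opt}$^{\gleq}_\varphi$\\
\emph{Instance}: A graph $G$, an annotation $\WW$ of $G$, and $r\in\Nat$.\\
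\emph{Question}: Does some $Z\subseteq V(G)$ with $\WW(Z)\gleq r$ satisfy $\varphi$ in $G$?
\end{quote}
The triples $(\{v\},\emptyset,1)$ give the \emph{trivial annotation}, for which weight is cardinality. We treat minimization. For maximization, replace minima by maxima and reverse the inequalities between weights.

\begin{lemma}\label{lem:weights}
In Lemma~\ref{lem:rep}, after enlarging $f_0$, one can also compute for every $W\subseteq V(H_U)$ the number
\[ w_U(W)=\min\{|S| : S\subseteq U,\ \tp_q(G\spn U,S)=\tp_q(H_U,W)\}. \]
\end{lemma}

\begin{proof}
For every node $Y$, the graphs $H_Y$ and $G\spn Y$ have the same $(q+1)$-type, so their vertex sets realize the same $q$-types. In particular, the minimum exists. For each realized type $\sigma$ we compute the least size $c_Y(\sigma)$ of a set of that type in $G\spn Y$. Leaves are trivial.

Let $Y$ have children $Y_1,Y_2$. By Fact~\ref{fact:fv}, the type of $S_1\cup S_2$, for $S_i\subseteq Y_i$, is a function of the types $\sigma_i$ of the sets $S_i$. We tabulate this function by brute force on the graph glued from $H_{Y_1}$ and $H_{Y_2}$. Then $c_Y(\sigma)$ is the minimum of $c_{Y_1}(\sigma_1)+c_{Y_2}(\sigma_2)$ over the pairs that yield $\sigma$.\qed
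\end{proof}

\begin{proposition}\label{prop:opt}
Let $G'$ be the graph of Proposition~\ref{prop:mc}. Let $\WW$ consist of the triples $(W,V(H_U)\setminus W,w_U(W))$ for $U\in\PP$ and $W\subseteq V(H_U)$. Then the instance $(G,r)$ of \textsc{Opt}$^{\le}_\varphi$ is equivalent to the annotated instance $(G',\WW,r)$.
\end{proposition}

\begin{proof}
For $Z\subseteq V(G')$ we have $\WW(Z)=\sum_U w_U(Z\cap V(H_U))$. Say that $S\subseteq V$ \emph{matches} $Z$ if $S\cap U$ and $Z\cap V(H_U)$ have the same $q$-type for every $U\in\PP$. By Fact~\ref{fact:fv}, matching sets agree on $\varphi$. Every $S$ matches some $Z$, and then $\WW(Z)\le|S|$. Every $Z$ is matched by some $S$ with $|S|=\WW(Z)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:opt}]
We may assume $r\le n+1$. Let $f_1(d)=f_0(d)2^{f_0(d)}$, and let $f=\tow_j$ be an upper bound on $gf_1$. For each $d$ with $f(d)\le n$, apply Theorem~\ref{thm:cover} and Proposition~\ref{prop:opt}, and give the resulting instance the \emph{score} $f_1(d)|\PP|$. Give the input with the trivial annotation the score $n$. Choose an instance of least score $K'$. Then $K'\le K$, and this instance has at most $K'$ vertices and $O(K'^2+K'\log n)$ bits.

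We remove the logarithm as in~\cite{GSS}. Brute force solves the instance in time $2^{cK'}n^{O(1)}$, where $c$ depends only on $\varphi$. If $cK'\le\log n$, we solve it and output a fixed instance with the same answer, whose size can be absorbed into $f$. Otherwise $\log n<cK'$, and the instance has $O(K^2)$ bits.\qed
\end{proof}

\begin{corollary}
For fixed $d$, the problems \textsc{Vertex Cover}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, \textsc{Clique}, and \textsc{Longest Induced Path} have annotated kernels with $O(k)$ vertices and $O(k^2)$ bits, where $k=\bc_d(G)$. They also have ordinary polynomial kernels.
\end{corollary}

The last statement holds because these problems are NP-hard and their annotated versions are in NP. For \textsc{Vertex Cover}, the exponent $2$ is again optimal unless $\NP\subseteq\mathrm{coNP/poly}$~\cite{DvM}.

\section{Lower Bounds}

We describe our constructions as graphs with a fixed number $c$ of vertex colors, and encode the colors as follows. Add vertices $z_1,\dots,z_{c+2}$. For $i\le c$ join $z_i$ to the vertices of color $i$, and join $z_{c+1}$ and $z_{c+2}$ to all original vertices. Finally, attach $i+1$ pendant vertices to each $z_i$. These are the only vertices of degree one, so the colors and the class of all encodings are first-order definable. The encoding adds $O(1)$ vertices, and twins of the same color remain twins.

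\subsection{The Dependence on the Width}

We use the representation of numbers by trees of bounded height due to Frick and Grohe~\cite{FG}.

\begin{proof}[of Theorem~\ref{thm:threshold}]
If $h$ is super-elementary, then the function $f$ of Theorem~\ref{thm:mc} is $O(h)$. This proves the first part.

Otherwise there is $j$ such that $h(d)\le\tow_j(d)$ for all $d$ in an infinite set $D$. If $h$ is elementary, we can take $D=\Nat$. Let $\ell=j+3$. Given a graph $H$ on the vertex set $\{0,\dots,N-1\}$, let $b\in\Nat$ be least with $\tow_\ell(b)\ge N$, and create $b$ \emph{atoms} $v_0,\dots,v_{b-1}$.

A \emph{name of level $0$} for $x<b$ is a new vertex, its root, adjacent to $v_x$. A \emph{name of level $i\ge1$} for $x<\tow_i(b)$ has a new root, which is joined to the roots of new names of level $i-1$, one for the position of each $1$ in the binary expansion of $x$. Roots are colored by their level, and atoms get a further color. For each edge $xy$ of $H$, create new names of level $\ell$ for $x$ and $y$, and join their roots. The resulting graph $G$ can be built in polynomial time, since each name has at most $(\log N+2)^\ell$ vertices.

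Let $\mathit{eq}_0(u,v)$ say that $u$ and $v$ are adjacent to the same atom. Let $\mathit{eq}_i(u,v)$ say that each neighbor of $u$ of level $i-1$ is related by $\mathit{eq}_{i-1}$ to a neighbor of $v$ of level $i-1$, and vice versa. By induction, two roots of level $i$ satisfy $\mathit{eq}_i$ if and only if they name the same number. Let $\varphi$ say that the roots of level $\ell$ can be divided into three classes so that roots related by $\mathit{eq}_\ell$ are in the same class and adjacent roots are not. Then $\varphi$ depends only on $j$, and $G\models\varphi$ if and only if $H$ is $3$-colorable.

Deleting the atoms and the $O(1)$ vertices that encode colors leaves a forest. So $\bc_{b+c'}(G)=1$ for a constant $c'$. If $b+c'\in D$ and $N$ is large, then
\[ \bc^h(G)\le\tow_j(b+c')\le\tow_{j+1}(b-1)<\log\log N . \]
A polynomial kernel then outputs $(\log\log N)^{O(1)}$ vertices, and brute force evaluates $\varphi$ on the output in time $N^{O(1)}$. This decides $3$-colorability for all large $N$ of the form $\tow_\ell(d-c')$ with $d\in D$. If $D=\Nat$, it does so for all large $N$.\qed
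\end{proof}

\subsection{Annotations Are Necessary}

The idea is to build an optimization problem that is hard only if the input has superpolynomially large classes of twins. A polynomial kernel has no room for such classes.

In \textsc{Set Splitting} we are given $m\ge2$ elements and a family of subsets of size two or three. We ask for a $2$-coloring of the elements in which no member of the family is monochromatic. This problem is NP-complete~\cite{GJ}. We write $m$ in unary. The following lemma is a variant of Ladner's delayed diagonalization~\cite{Ladner}; compare the padding proof in~\cite[Theorem~3.3]{AB}.

\begin{lemma}\label{lem:ladner}
If $\Pt\ne\NP$, then there is a nondecreasing unbounded function $\eta\colon\Nat\to\Nat$ with $\eta(m)\le m$, computable in time $m^{O(1)}$, such that \textsc{Set Splitting} cannot be solved in time $m^{O(\eta(m))}$.
\end{lemma}

\begin{proof}
Run a process in stages $i=1,2,\dots$. In stage $i$, search exhaustively, for each of the first $i$ Turing machines, for an instance on which the machine does not give the correct answer within $m^{i^2}$ steps, where $m$ is the number of elements of the instance. Since $\Pt\neq\NP$, every stage ends. Let $\eta(m)$ be the number of the stage in progress at step $m$ of the process.

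An instance with $m$ elements takes at least $m$ steps to write down. So if it is found in stage $i$, then $\eta(m)\le i$. Suppose that machine number $e$ solves the problem within $m^{c\eta(m)}$ steps. Then the instance found for this machine in stage $i=\max(c,e)$ gives a contradiction, as $c\eta(m)\le i^2$.\qed
\end{proof}

Assume $\Pt\ne\NP$, and let $t=t(m)=\eta(m)\lceil\log m\rceil$. Then $m^{\eta(m)}\le2^t\le m^{2\eta(m)}$. Fix a deterministic one-tape machine that turns $1^m$ into $1^{t(m)}$ in polynomial time. Let $T_m$ be its computation table, a rectangular grid with one row per configuration and one column per tape cell used. Colors record the contents of the cells, the head, the state, and the coordinates modulo~$3$. The first row contains the input cells $x_1,\dots,x_m$, and the last row contains the output cells $o_1,\dots,o_t$.

Let $I$ be an instance of \textsc{Set Splitting} on $[m]$. Let $w^a_{ij}$ be positive integers, for $i\in[m]$, $j\in[t]$, and $a\in\{0,1\}$. We obtain a graph $G(I,w)$ from $T_m$ in two steps, using three new colors.
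\begin{enumerate}
\item For each set of $I$, add a vertex adjacent to the input cells of its elements.
\item For all $i,j,a$, add a set $B^a_{ij}$ of $w^a_{ij}$ vertices of color $a$, each adjacent to exactly $x_i$ and $o_j$.
\end{enumerate}
Call such graphs \emph{well-formed}. They can be recognized and decoded in polynomial time. They also form an MSO-definable class: rectangular grids are MSO-definable~\cite{CE}, and the correctness of the table and the conditions on the added vertices are first-order. The order of the output cells is MSO-definable as well. Note that $\nd(G(I,w))\le m^{O(1)}$, whatever $w$ is.

Each element $i$ has two \emph{regular states} and $2t$ \emph{irregular states}, namely
\[ R^a_i=\bigcup_{j\in[t]}B^a_{ij}\qquad\text{and}\qquad R^a_{ij}=B^{1-a}_{ij}\cup\bigcup_{j'\ge j}B^a_{ij'}\qquad(a\in\{0,1\},\ j\in[t]). \]
Let $\varphi(X)$ be an MSO formula that says the following. The graph is well-formed, and $X$ is the union of one state for each element. Moreover, either one of these states is irregular, or they are regular states $R_i^{a(i)}$ such that $i\mapsto a(i)$ is a solution of $I$.

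\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item If $w^a_{ij}=2^{j-1}$ for all $i,j,a$, then $(G(I,w),\,m(2^t-1))$ is a yes-instance of \textsc{Opt}$^\le_\varphi$ if and only if $I$ has a solution.
\item On well-formed graphs with fewer than $2^{t}$ vertices, \textsc{Opt}$^\le_\varphi$ can be solved in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regular states have size $2^t-1$, and irregular states have size $2^t$.

(2) Suppose that, for some $i$, every irregular state is larger than both regular states. From $|R^a_{ij}|>|R^a_i|$ we get $w^{1-a}_{ij}>\sum_{j'<j}w^a_{ij'}$ for all $a$ and $j$. By induction $w^a_{ij}\ge2^{j-1}$, so the graph has at least $2^t$ vertices, a contradiction. Hence every element has an irregular state that is no larger than the larger of its regular states.

Let $X_0$ select a smallest regular state for every element. Any other selection of regular states differs from $X_0$ at some element. There we can switch to an irregular state without increasing the size, and the result satisfies $\varphi$. So the optimum is attained by $X_0$ or by a selection with an irregular state. We test $X_0$ directly. We find the best selection of the second kind by trying each irregular state together with smallest states for all other elements.\qed
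\end{proof}

The proof concludes by applying a kernel repeatedly, in the manner of Chen, Flum, and M\"uller~\cite{CFM}.

\begin{proof}[of Theorem~\ref{thm:annot}]
Every MSO optimization problem lies in the polynomial hierarchy. If $\Pt=\NP$, it is therefore in $\Pt$ and has a kernel of constant size.

Now let $\Pt\ne\NP$, and suppose that \textsc{Opt}$^\le_\varphi$ has a polynomial kernel parameterized by $\nd$. Given an instance $I$ of \textsc{Set Splitting} with $m$ elements, build the instance of Lemma~\ref{lem:gadget}(1) and apply the kernel. In time $m^{O(\eta(m))}$ we obtain an equivalent instance $(G',r')$ of size at most $m^c$, for a constant $c$. We may assume $r'\le|V(G')|$.

If $G'$ is not well-formed, the answer is no. Otherwise $G'=G(I',w')$, where $I'$ has $m'$ elements, say. If $G'$ has fewer than $2^{t(m')}$ vertices, we finish by Lemma~\ref{lem:gadget}(2). In the remaining case $(m')^{\eta(m')}\le m^c$. Since $\eta$ tends to infinity, this gives $m'\le m^{o(1)}$.

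Write $w'$ and $r'$ in binary. Then $(I',w',r')$ has length $(m'+\log m)^{O(1)}$. In this encoding the question whether a suitable selection of states exists is in $\NP$. It therefore reduces in polynomial time to an instance of \textsc{Set Splitting} with $m^{o(1)}$ elements. This is fewer than $m$ once $m$ exceeds a constant, and smaller instances are solved by brute force.

We repeat the procedure on the new instance. There are at most $m$ rounds, and $\eta$ is nondecreasing. So we solve $I$ in time $m^{O(\eta(m))}$, contrary to Lemma~\ref{lem:ladner}.\qed
\end{proof}

\section{Conclusion}

The kernelization theorems of Ganian, Slivovsky, and Szeider~\cite{GSS} require neither modules nor a fixed bound on the width. Any partition into $k$ sets of cut-rank and rank-width at most $d$ guarantees a kernel with $f(d)\cdot k$ vertices, and the algorithm needs to know neither the partition nor $d$. Under standard assumptions, the super-elementary functions are exactly the costs of $d$ that give polynomial kernels for all MSO model checking problems, and optimization problems need annotations in general.

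Several questions remain. The approximation ratio in Theorem~\ref{thm:cover} is triply exponential in $d^3$, and we have no reason to believe that this is best possible. We have treated partitions of the whole vertex set, and it would be interesting to approximate the more general modulators of~\cite{EGS} when their parts have bounded cut-rank. Finally, our results say nothing about problems outside CMSO, such as \textsc{Hamiltonian Path} and \textsc{Chromatic Number}, parameterized by $\bc_d$.

\end{document}
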